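\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand\dd{\mathrm d}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\CC{\mathbb C}
\newcommand\DD{\mathbb D^*}
\newcommand\II{\mathbf 1}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\arc{\mu_{\mathrm{arc}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}{Question}[section]

\title[A counterexample to a conjecture of Pommerenke]{A counterexample to a conjecture of Pommerenke\\ on moments of equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Among planar continua with logarithmic capacity one and centered equilibrium measure, the segment $[-2,2]$ has the largest second moment. Pommerenke conjectured that it also has the largest first absolute moment, namely $4/\pi$, among those continua that contain the origin. Baernstein, Laugesen and Pritsker extended this conjecture to a class of radial moments that includes all positive powers. We disprove both conjectures. A slightly bent segment, joined to its center of charge by a short spike, beats the segment for every exponent $0<p<8/7$. The proof writes the moments as superpositions of Gaussian weights, for which the second variation has a closed form, and it gives explicit asymptotic expansions.
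\end{abstract}
\maketitle

\section{Introduction}

The classical area theorem states that a function $F(\zeta)=\zeta+b_0+b_1\zeta^{-1}+\cdots$ which is univalent on $\DD:=\{|\zeta|>1\}$ satisfies $\sum_kk|b_k|^2\le1$, see for instance~\cite{Pom}. When $b_0=0$, the mean of $|F|^2$ on the unit circle is therefore at most $2$, which is the value for the Joukowski map $\zeta+1/\zeta$. In electrostatic terms, among connected conductors of given capacity, a segment spreads its charge farthest from the center of charge in mean square. This work is about the corresponding statement for the mean distance.

The logarithmic energy and the absolute moments of a compactly supported probability measure $\mu$ on $\CC$ are
\[
\cE(\mu):=\iint\log\frac1{|z-w|}\,\mu(\dd z)\mu(\dd w)
\qquad\text{and}\qquad
m_p(\mu):=\int|z|^p\,\mu(\dd z).
\]
Let $K\subset\CC$ be a continuum, meaning a compact connected set with more than one point. Its equilibrium measure $\mu_K$ minimizes $\cE$ among probability measures on $K$, and its capacity is $\operatorname{cap}(K):=\ee^{-\cE(\mu_K)}$. If $F(\zeta)=c\zeta+b_0+b_1\zeta^{-1}+\cdots$, with $c>0$, maps $\DD$ conformally onto the unbounded component of $\CC\setminus K$, then
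\begin{equation}\label{eq:dict}
\operatorname{cap}(K)=c,\qquad \mu_K=\text{law of }F(\ee^{\ii\theta})\text{ for uniform }\theta,\qquad \int z\,\mu_K(\dd z)=b_0,
\end{equation}
see~\cite[Chapters 4 and 5]{Ran}. We consider the class
\[
\cK:=\Bigl\{K\text{ continuum}:\ \operatorname{cap}(K)=1,\ \int z\,\mu_K(\dd z)=0,\ 0\in K\Bigr\}.
\]
It contains $[-2,2]$, whose equilibrium measure is the arcsine law $\arc$, with moments
\begin{equation}\label{eq:Mp}
M_p:=m_p(\arc)=\int_{-2}^2\frac{|x|^p\,\dd x}{\pi\sqrt{4-x^2}}=\frac{2^p\,\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(1+\frac p2)},\qquad p>-1.
\end{equation}
In particular $M_1=4/\pi$. A long-standing conjecture of Pommerenke, recorded in~\cite[Section~6]{BLP}, predicts a positive answer to the following question.

\begin{prob}\label{qu:P}
Does $m_1(\mu_K)\le4/\pi$ hold for every $K\in\cK$? Equivalently, does every zero-free univalent function $F(\zeta)=\zeta+O(1/\zeta)$ on $\DD$ satisfy $\int_0^{2\pi}|F(\ee^{\ii\theta})|\,\dd\theta\le8$?
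\end{prob}

The best general bound reported in~\cite{BLP} is Pommerenke's $m_1(\mu_K)\le4.02/\pi$. The conjectured bound holds when $K=-K$, by~\cite[Corollary~6.3]{BLP}.

Our examples are as follows. For $0<a<1$, put $\delta:=a^2/(16+8a)$ and define $P\colon\DD\to\DD$, $J$ and $F_a$ by
\begin{equation}\label{eq:F}
P(\zeta)+\frac1{P(\zeta)}+2=(1+\delta)\Bigl(\zeta+\frac1\zeta+2\Bigr),\qquad
J(w):=w-\frac{1-a^2}{w-a},\qquad
F_a:=\frac{J\circ P-2\delta}{1+\delta}.
\end{equation}
Here $P$ is the classical radial slit map and $J$ is the Joukowski map of a circular arc. Thus $K_a:=\CC\setminus F_a(\DD)$ is a circular arc close to $[-2\ii,2\ii]$, with a straight spike of length about $a$ attached at its midpoint on the concave side. We write $\mu_a:=\mu_{K_a}$.

\begin{theorem}[Failure of Pommerenke's conjecture]\label{th:one}
We have $K_a\in\cK$ for every $0<a<1$ and, as $a\to0$,
\[
m_1(\mu_a)=\frac4\pi+\frac{a^2}{4\pi}\Bigl(\log\frac8a-\frac{13+\pi}2\Bigr)+o(a^2).
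\]
In particular $m_1(\mu_a)>4/\pi$ for all small enough $a$, and the answer to Question~\ref{qu:P} is negative.
\end{theorem}

The logarithm has a simple explanation. Bending the segment costs $O(a^2)$. But the arc now passes at distance about $a$ from its center of charge, and the gain $\sqrt{x^2+a^2}-|x|\approx a^2/(2|x|)$ integrates to order $a^2\log(1/a)$. The spike, which is needed to have $0\in K$, attracts charge and cancels this gain on the concave face of the arc. It does not cancel it on the convex face.

We turn to more general moments. Baernstein, Laugesen and Pritsker~\cite[Conjecture~2]{BLP} conjectured a positive answer to the next question, which reduces to Question~\ref{qu:P} for $\phi(x)=\ee^x$.

\begin{prob}\label{qu:BLP}
Let $\phi$ and $\phi'$ both be convex on $\mathbb R$. Does every $K\in\cK$ satisfy
\[
\int\phi(\log|z|)\,\mu_K(\dd z)\le\int\phi(\log|x|)\,\arc(\dd x)\,?
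\]
\end{prob}

\begin{theorem}[Failure of the Baernstein--Laugesen--Pritsker conjecture]\label{th:p}
Let $0<p<2$ with $p\ne1$. As $a\to0$,
\[
m_p(\mu_a)=M_p+A_p\,a^2+B_p\,a^{1+p}+o(a^{1+p}),
\]
where
\begin{align}
A_p&:=\frac{p\,(8-7p)}{16\,(p-1)}\,M_p,\label{eq:A}\\
B_p&:=\frac{p\,\Gamma(\frac{1-p}2)}{4\sqrt\pi\,(p+1)\,\Gamma(1-\frac p2)}
+\frac1{2\pi}\int_0^1\Bigl[\bigl(1-\sqrt{1-\sigma^2}\,\bigr)^p-\sigma^p\Bigr]\dd\sigma.\label{eq:B}
\end{align}
Moreover $B_p>0$ for $0<p<1$ and $A_p>0$ for $1<p<8/7$. In both ranges, $m_p(\mu_a)>M_p$ for all small enough $a$.
\end{theorem}

Together, the two theorems answer Question~\ref{qu:BLP} negatively for $\phi(x)=\ee^{px}$ and every $0<p<8/7$. Assuming a smooth boundary does not save the conjectures. Indeed, for $r>1$ the set omitted by $F_a(r\zeta)/r$ belongs to $\cK$, is bounded by an analytic Jordan curve, and has the origin in its interior. Its moments tend to those of $\mu_a$ as $r\downarrow1$.

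Our method comes from Chafa\"i, Dadoun and Youssef~\cite{CDY}. To find the logarithmic energy of the mean spectral distribution of the Gaussian unitary ensemble, they write the singular kernel as a superposition of Gaussian weights, evaluate each Gaussian average explicitly, and integrate over the parameter of the weight at the end. In our problem the second variation of $m_1$ is infinite, while that of each Gaussian average is finite and explicit. Set
\[
G_a(t):=\int\ee^{-tx^2}\arc(\dd x)-\int\ee^{-t|z|^2}\mu_a(\dd z),\qquad t>0.
\]

\begin{theorem}[Variation of the Gaussian moments]\label{th:gauss}
There is an absolute constant $C$ such that, for $0<a\le1/8$,
\begin{equation}\label{eq:bounds}
|G_a(t)-a^2\cG(t)|\le Ca^3t\quad\text{if }t\le a^{-2},\qquad\quad
|G_a(t)|\le Ca\quad\text{if }t\ge a^{-2},
\end{equation}
where, in terms of the modified Bessel functions $I_0$ and $I_1$,
\begin{equation}\label{eq:G}
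\cG(t):=\frac t2\int(1-2x^2)\,\ee^{-tx^2}\arc(\dd x)=\frac t2\,\ee^{-2t}\bigl(4I_1(2t)-3I_0(2t)\bigr).
\end{equation}
Moreover, for every $\tau>0$, $a^{-1}G_a(\tau/a^2)$ converges as $a\to0$ to
\begin{equation}\label{eq:L}
\cL(\tau):=\frac{1-\ee^{-\tau}}{4\sqrt{\pi\tau}}
+\frac1{2\pi}\int_0^1\Bigl[\ee^{-\tau\sigma^2}-\ee^{-\tau(1-\sqrt{1-\sigma^2})^2}\Bigr]\dd\sigma.
\end{equation}
\end{theorem}

Several neighboring statements are true. The segment maximizes $\int\phi(\Re z)\,\mu_K(\dd z)$ over $\cK$ for every convex $\phi$, see~\cite[Theorem~2]{BLP}. If the centering condition is removed, a segment with an endpoint at the origin maximizes all convex means of $\log|z|$, by a result of Laugesen~\cite[Corollary~6]{Lau}. These results are reviewed by Clark and Laugesen~\cite{CL}, who list the two conjectures above as open problems and study the opposite problem of minimizing moments. We know of no earlier counterexample in $\cK$. The counterexamples of Assiotis~\cite{Ass} concern a different matter, the monotonicity in the matrix dimension conjectured in~\cite{CDY}.

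We do not determine the supremum of $m_1$ over $\cK$, and we do not claim that the exponent $8/7$ is optimal.

\medskip

Section~\ref{se:prelim} gives the Gaussian representation of the moments and describes $K_a$. Theorems~\ref{th:gauss}, \ref{th:p} and~\ref{th:one} are proved, in this order, in Sections~\ref{se:gauss}, \ref{se:p} and~\ref{se:one}. Section~\ref{se:num} discusses the size of the effect.

\section{Preliminaries}\label{se:prelim}

\subsection{General notations}
We write
\[
u:=\cos\theta,\qquad s:=\sin\theta,\qquad\langle f\rangle:=\frac1\pi\int_0^\pi f(\theta)\,\dd\theta.
\]
Under $\langle\cdot\rangle$, the variable $2s$ has the law of $|x|$ under $\arc$, and $\langle u\,g(s)\rangle=0$ for every bounded measurable $g$. The letter $C$ denotes absolute constants. In Sections~\ref{se:prelim} and~\ref{se:gauss}, the constants implicit in $O(\cdot)$ are absolute as well.

For $0<p<2$, an integration by parts in Euler's integral gives the classical formula
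\begin{equation}\label{eq:power}
r^p=c_p\int_0^\infty\bigl(1-\ee^{-tr^2}\bigr)\frac{\dd t}{t^{1+p/2}},\quad r\ge0,
\qquad\text{where}\quad c_p:=\frac p{2\,\Gamma(1-\frac p2)}.
\end{equation}
This yields the following analogue of~\cite[Lemma~2.1]{CDY}.

\begin{lemma}[Moments as superpositions of Gaussian weights]\label{le:weights}
For $0<p<2$,
\[
m_p(\mu_a)-M_p=c_p\int_0^\infty G_a(t)\,\frac{\dd t}{t^{1+p/2}}.
\]
\end{lemma}
\begin{proof}
Take $r=|z|$ in~\eqref{eq:power}, integrate against $\mu_a$ and against $\arc$ by Tonelli's theorem, and subtract the two finite results.
\end{proof}

\subsection{The bent segment and its spike}

\begin{lemma}\label{le:admissible}
For $0<a<1$, the map $F_a$ is univalent on $\DD$ and continuous up to the unit circle, and $K_a\in\cK$.
\end{lemma}
\begin{proof}
The function $k(\zeta):=\zeta+1/\zeta+2$ maps $\DD$ conformally onto $\CC\setminus[0,4]$, and $k(\rho)=4(1+\delta)$ for $\rho:=1+a/2$. Hence $P=k^{-1}\circ((1+\delta)k)$ maps $\DD$ conformally onto $\DD\setminus(1,\rho]$. It extends continuously to the circle, and $P(\zeta)=(1+\delta)\zeta+2\delta+O(1/\zeta)$ at infinity.

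If $J(w)=J(w')$ with $w\ne w'$, then $w'=(aw-1)/(w-a)$, which has modulus less than $1$ when $|w|>1$. So $J$ is univalent on $\DD$. As $J(w)=w+O(1/w)$, the map $F_a$ is univalent with $F_a(\zeta)=\zeta+O(1/\zeta)$. By~\eqref{eq:dict}, the continuum $K_a$ has capacity $1$ and $\mu_a$ is centered. Finally,
\[
J(1)=-a<2\delta<\frac{a^2}8<\frac{3a^2}{4-2a}=J(\rho),
\]
so $J$ takes the value $2\delta$ on $(1,\rho)$. Being univalent, it omits this value on $P(\DD)$. Thus $0\in K_a$.
\end{proof}

Since $F_a(\bar\zeta)=\overline{F_a(\zeta)}$, the law of $|z|^2$ under $\mu_a$ is the law of
\[
T_a(\theta):=|F_a(\ee^{\ii\theta})|^2
\]
under $\langle\cdot\rangle$. The spike corresponds to $(1+\delta)\cos^2(\theta/2)\ge1$, that is, to $0\le\theta\le\theta_a:=2\arctan\sqrt\delta$. Note that $\theta_a\le a/2$ and that $\theta_a/a\to1/2$ as $a\to0$.

\begin{lemma}\label{le:boundary}
Let $0<a\le1/8$ and define
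\[
R_a:=4s^2+8aus^2+a^2Q,\qquad Q:=4s^2(4u^2-1)-\frac92s^2+1-\frac{u(1+u)}2.
\]
\begin{enumerate}
\item[(a)] We have $T_a=R_a+O(a^3)$ on $[\theta_a,\pi]$ and $T_a=R_a+O(a^2)$ on $[0,\theta_a]$. Consequently,
\begin{equation}\label{eq:crude}
\langle|T_a-R_a|\rangle\le Ca^3\qquad\text{and}\qquad\min(T_a,R_a)\ge3s^2-Ca^2.
\end{equation}
\item[(b)] For fixed $\sigma>0$, as $a\to0$,
\[
\frac{T_a(\pi-a\sigma/2)}{a^2}\to1+\sigma^2,\qquad
\frac{T_a(a\sigma/2)}{a^2}\to
\begin{cases}
(1-\sqrt{1-\sigma^2}\,)^2&\text{if }\sigma<1,\\
\sigma^2&\text{if }\sigma>1.
\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $\theta\ge\theta_a$, the point $w:=P(\ee^{\ii\theta})$ lies on the unit circle, and~\eqref{eq:F} gives $\xi:=\Re w=u+\delta(1+u)$. From $J(w)=w\,(w-a-(1-a^2)\bar w)/(w-a)$ we get
\[
|J(w)|^2=\frac{(2-a^2)^2(1-\xi^2)+a^2(1-a\xi)^2}{1-2a\xi+a^2}.
\]
Also $J(w)=w-\bar w+O(a)$, so $\Re J(w)=O(a)$. Since $\delta=a^2/16+O(a^3)$, it follows that
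\[
T_a=\frac{|J(w)|^2-4\delta\,\Re J(w)+4\delta^2}{(1+\delta)^2}=\Bigl(1-\frac{a^2}8\Bigr)|J(w)|^2+O(a^3).
\]
We substitute
\[
1-\xi^2=s^2-\frac{a^2}8u(1+u)+O(a^3),\qquad
\frac1{1-2a\xi+a^2}=1+2au+a^2(4u^2-1)+O(a^3),
\]
and obtain $T_a=R_a+O(a^3)$.

For $\theta\le\theta_a$ we have $w\in[1,\rho]$. On this interval $J'=2+O(a)$, and $J(1)=-a$, so
\begin{equation}\label{eq:spike}
F_a(\ee^{\ii\theta})=-a+2(w-1)+O(a^2).
\end{equation}
Thus $T_a=O(a^2)$ there, and $R_a=O(a^2)$ as well because $s\le a/2$. The bounds~\eqref{eq:crude} follow from $\theta_a\le a/2$ and $8a\le1$. This proves~(a).

The function $Q$ equals $1$ at $\theta=\pi$ and $0$ at $\theta=0$. Hence~(a) gives the first limit in~(b), and the second one when $\sigma>1$. If $\sigma<1$, then $\theta=a\sigma/2$ is less than $\theta_a$ for small $a$, and~\eqref{eq:F} reads
\[
\frac{(w-1)^2}w=4(1+\delta)\cos^2\frac\theta2-4=\frac{a^2}4(1-\sigma^2)+O(a^3).
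\]
Therefore $2(w-1)/a\to\sqrt{1-\sigma^2}$, and~\eqref{eq:spike} gives the remaining limit.
\end{proof}

\section{Gaussian moments}\label{se:gauss}

This section is devoted to Theorem~\ref{th:gauss}. We assume $0<a\le1/8$ and start from
\[
G_a(t)=\bigl\langle\ee^{-4ts^2}-\ee^{-tT_a}\bigr\rangle.
\]
We first expand this average in $a$, keeping track of the dependence on $t$.

\begin{lemma}\label{le:taylor}
For $0<t\le a^{-2}$,
\[
G_a(t)=a^2\bigl\langle(tQ-32t^2u^2s^4)\,\ee^{-4ts^2}\bigr\rangle+O(a^3t).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:crude}, both $tT_a$ and $tR_a$ are at least $-C$, and so
\[
\langle|\ee^{-tT_a}-\ee^{-tR_a}|\rangle\le Ct\,\langle|T_a-R_a|\rangle\le Ca^3t.
\]
We may thus replace $T_a$ with $R_a$. Put $v:=ts^2\le t$ and $y:=8auv+a^2tQ$, so that $tR_a=4v+y$ and $|y|\le v+C$. Taylor's formula gives $1-\ee^{-y}=y-y^2/2+O(|y|^3\ee^v)$. Using $v\le t$ and $a^2t\le1$, we have
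\[
\frac{y^2}2=32a^2u^2v^2+O(a^3tv+a^4t^2)\qquad\text{and}\qquad|y|^3=O(a^3tv^2+a^4t^2).
\]
Since $v\ee^{-4v}$ and $v^2\ee^{-3v}$ are bounded, we obtain
\[
\ee^{-4v}(1-\ee^{-y})=\bigl(8auv+a^2tQ-32a^2u^2v^2\bigr)\ee^{-4v}+O\bigl(a^3t+a^4t^2\ee^{-3v}\bigr).
\]
We now average in $\theta$. The term linear in $a$ is odd in $u$ and has mean zero. Moreover $\langle\ee^{-3v}\rangle\le Ct^{-1/2}$ and $a^4t^{3/2}\le a^3t$, which gives the stated error.
\end{proof}

The coefficient of $a^2$ simplifies after one integration by parts.

\begin{lemma}\label{le:closed}
For every $t>0$,
\[
\bigl\langle(tQ-32t^2u^2s^4)\,\ee^{-4ts^2}\bigr\rangle=\frac t2\bigl\langle(1-8s^2)\,\ee^{-4ts^2}\bigr\rangle=\frac t2\,\ee^{-2t}\bigl(4I_1(2t)-3I_0(2t)\bigr).
\]
\end{lemma}
\begin{proof}
The function $us^3\ee^{-4ts^2}$ vanishes at $0$ and $\pi$, and its derivative in $\theta$ is $(s^2(4u^2-1)-8tu^2s^4)\ee^{-4ts^2}$. Hence
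\[
\bigl\langle32t^2u^2s^4\ee^{-4ts^2}\bigr\rangle=\bigl\langle4ts^2(4u^2-1)\ee^{-4ts^2}\bigr\rangle,
\]
which cancels the contribution of the first term of $Q$. The other terms of $Q$ add up to $\frac12-4s^2-\frac u2$, and the term in $u$ averages to zero. This is the first equality. For the second, write $4s^2=2-2\cos2\theta$ and use $\langle\cos(2j\theta)\,\ee^{2t\cos2\theta}\rangle=I_j(2t)$ for $j=0,1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Lemmas~\ref{le:taylor} and~\ref{le:closed} give~\eqref{eq:G} and the first bound in~\eqref{eq:bounds}. For $t\ge a^{-2}$, the inequality $T_a\ge0$ and~\eqref{eq:crude} give
\[
|G_a(t)|\le\bigl\langle\ee^{-4s^2/a^2}+\ee^{-T_a/a^2}\bigr\rangle\le C\bigl\langle\ee^{-3s^2/a^2}\bigr\rangle\le Ca.
\]
For the last assertion, set $\theta=a\sigma/2$ on $[0,\pi/2]$ and $\theta=\pi-a\sigma/2$ on $[\pi/2,\pi]$. Then
\[
\frac{G_a(\tau/a^2)}a=\frac1{2\pi}\int_0^{\pi/a}\Bigl[2\ee^{-4\tau\sin^2(a\sigma/2)/a^2}-\ee^{-\tau T_a(\pi-a\sigma/2)/a^2}-\ee^{-\tau T_a(a\sigma/2)/a^2}\Bigr]\dd\sigma.
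\]
By~\eqref{eq:crude} and $\sin(a\sigma/2)\ge a\sigma/\pi$, the integrand is at most $4\ee^{C\tau-3\tau\sigma^2/\pi^2}$ in absolute value. By dominated convergence and Lemma~\ref{le:boundary}(b), the limit is
\[
\frac1{2\pi}\int_0^\infty\Bigl[\ee^{-\tau\sigma^2}-\ee^{-\tau(1+\sigma^2)}\Bigr]\dd\sigma
+\frac1{2\pi}\int_0^1\Bigl[\ee^{-\tau\sigma^2}-\ee^{-\tau(1-\sqrt{1-\sigma^2})^2}\Bigr]\dd\sigma,
\]
which equals $\cL(\tau)$.
\end{proof}

\section{Power moments}\label{se:p}

We now prove Theorem~\ref{th:p} by integrating Theorem~\ref{th:gauss} over $t$. The two scales $t\approx1$ and $t\approx a^{-2}$ are linked by the function
\[
h(t):=\frac{\sqrt t}{4\sqrt\pi}.
\]
Indeed, $\ee^{-x}I_j(x)=(2\pi x)^{-1/2}(1+O(1/x))$ as $x\to\infty$, see~\cite[\S10.40]{NIST}. So~\eqref{eq:G} and~\eqref{eq:L} give
\begin{equation}\label{eq:ends}
\begin{aligned}
\cG(t)&=O(t),&\cL(t)&=h(t)+O(t),&&\text{for }t\le1,\\
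\cG(t)&=h(t)+O(t^{-1/2}),\quad&\cL(t)&=O(1),&&\text{for }t\ge1.
\end{aligned}
\end{equation}
It follows that
\[
\widetilde A_p:=c_p\int_0^\infty\bigl(\cG(t)-h(t)\II_{\{t>1\}}\bigr)\frac{\dd t}{t^{1+p/2}},\qquad
\widetilde B_p:=c_p\int_0^\infty\bigl(\cL(\tau)-h(\tau)\II_{\{\tau<1\}}\bigr)\frac{\dd\tau}{\tau^{1+p/2}}
\]
are holomorphic functions of $p$ in the strip $0<\Re p<2$.

\begin{lemma}\label{le:split}
For fixed $0<p<2$, as $a\to0$,
\[
m_p(\mu_a)-M_p=\widetilde A_p\,a^2+\widetilde B_p\,a^{1+p}+\frac{c_p}{2\sqrt\pi}\cdot\frac{a^2-a^{1+p}}{p-1}+o(a^{1+p}),
\]
where the last fraction stands for $a^2\log(1/a)$ when $p=1$.
\end{lemma}
\begin{proof}
In Lemma~\ref{le:weights}, we split $G_a(t)$ into $a^2\cG(t)\II_{\{t<a^{-2}\}}$ and a remainder. By~\eqref{eq:ends}, the first part contributes
\[
a^2\Bigl(\widetilde A_p+c_p\int_1^{a^{-2}}\frac{h(t)\,\dd t}{t^{1+p/2}}+O(a^{1+p})\Bigr),
\qquad\text{with}\quad
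\int_1^{a^{-2}}\frac{h(t)\,\dd t}{t^{1+p/2}}=\frac1{2\sqrt\pi}\cdot\frac{1-a^{p-1}}{p-1}.
\]
After the change of variable $t=\tau/a^2$, the remainder contributes
\[
a^{1+p}\,c_p\int_0^\infty\Bigl(a^{-1}G_a(\tau/a^2)-a\,\cG(\tau/a^2)\II_{\{\tau<1\}}\Bigr)\frac{\dd\tau}{\tau^{1+p/2}}.
\]
By~\eqref{eq:bounds}, the expression in parentheses is at most $C\min(\tau,1)$ in absolute value. By~\eqref{eq:L} and~\eqref{eq:ends}, it converges pointwise to $\cL(\tau)-h(\tau)\II_{\{\tau<1\}}$. Dominated convergence shows that this contribution is $(\widetilde B_p+o(1))\,a^{1+p}$.
\end{proof}

Next, we identify the coefficients.

\begin{lemma}\label{le:coeff}
For $0<p<2$ with $p\ne1$, the numbers defined in~\eqref{eq:A} and~\eqref{eq:B} satisfy
\[
A_p=\widetilde A_p+\frac{c_p}{2\sqrt\pi\,(p-1)}\qquad\text{and}\qquad
B_p=\widetilde B_p-\frac{c_p}{2\sqrt\pi\,(p-1)}.
\]
\end{lemma}
\begin{proof}
All terms are holomorphic on the connected set $\{0<\Re p<2\}\setminus\{1\}$, so it is enough to check each identity on an interval.

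For $1<p<2$, the right-hand side of the first identity equals $c_p\int_0^\infty\cG(t)\,t^{-1-p/2}\dd t$. By~\eqref{eq:G} and Fubini's theorem, which applies since $p-2>-1$, this is
\[
\frac{c_p\,\Gamma(1-\frac p2)}2\int(1-2x^2)\,|x|^{p-2}\,\arc(\dd x)=\frac p4\,(M_{p-2}-2M_p).
\]
By~\eqref{eq:Mp} we have $M_{p-2}=\frac p{4(p-1)}M_p$, and we recover~\eqref{eq:A}.

For $0<p<1$, the right-hand side of the second identity equals $c_p\int_0^\infty\cL(\tau)\,\tau^{-1-p/2}\dd\tau$. We apply~\eqref{eq:power} with exponent $p+1$ to the first term of~\eqref{eq:L}, and with exponent $p$ to the second term. The result is
\[
\frac{c_p}{4\sqrt\pi\,c_{p+1}}+\frac1{2\pi}\int_0^1\Bigl[\bigl(1-\sqrt{1-\sigma^2}\,\bigr)^p-\sigma^p\Bigr]\dd\sigma,
\]
which is~\eqref{eq:B}.
\end{proof}

For $p<1$, the first term of~\eqref{eq:B} is the gain on the convex face and the second is the loss on the spike. The last lemma shows that the gain is larger.

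\begin{lemma}\label{le:positive}
For $0<p<1$, we have $B_p>0$.
\end{lemma}
\begin{proof}
Applying~\eqref{eq:power} to the expression of $\cL$ found at the end of Section~\ref{se:gauss} gives
\[
2\pi B_p=\int_0^\infty\bigl[(1+\sigma^2)^{p/2}-\sigma^p\bigr]\dd\sigma-\int_0^1\Bigl[\sigma^p-\bigl(1-\sqrt{1-\sigma^2}\,\bigr)^p\Bigr]\dd\sigma.
\]
Both brackets are nonnegative. We write each of them as $y^p-x^p=p\int_x^yr^{p-1}\dd r$ and integrate first in $\sigma$. This gives
\[
2\pi B_p=p\int_0^\infty D(r)\,r^{p}\,\frac{\dd r}r,\qquad
D(r):=\begin{cases}2r-\sqrt{2r-r^2}&\text{if }r\le1,\\ r-\sqrt{r^2-1}&\text{if }r\ge1.\end{cases}
\]
The function $D$ is negative on $(0,2/5)$ and positive on $(2/5,\infty)$. Furthermore,
\[
\int_0^1D(r)\frac{\dd r}r=2-\int_0^1\sqrt{\frac2r-1}\,\dd r=1-\frac\pi2,\qquad
\int_1^\infty D(r)\frac{\dd r}r=\Bigl[r-\sqrt{r^2-1}+\arccos\frac1r\Bigr]_1^\infty=\frac\pi2-1.
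\]
These two integrals cancel, and therefore
\[
2\pi B_p=p\int_0^\infty D(r)\bigl(r^p-(2/5)^p\bigr)\frac{\dd r}r>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:p}]
The expansion follows from Lemmas~\ref{le:split} and~\ref{le:coeff}. For $0<p<1$, the leading correction is $B_pa^{1+p}$, which is positive by Lemma~\ref{le:positive}. For $1<p<8/7$, it is $A_pa^2$, which is positive by~\eqref{eq:A}.
\end{proof}

\section{The first moment}\label{se:one}

It remains to prove Theorem~\ref{th:one}. Both $A_p$ and $B_p$ have a pole at $p=1$, and we need the finite part of their sum.

\begin{lemma}\label{le:constant}
We have $\displaystyle\widetilde A_1+\widetilde B_1=\frac1{4\pi}\Bigl(3\log2-\frac{13+\pi}2\Bigr)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:coeff}, the left-hand side is the limit of $A_p+B_p$ as $\varepsilon:=p-1\to0$. Let $\psi:=\Gamma'/\Gamma$, and recall that $\psi(1)-\psi(\frac12)=2\log2$ and $\psi(\frac32)=\psi(\frac12)+2$. By~\eqref{eq:Mp}, the logarithmic derivative of $M_p$ at $p=1$ is $\log2+\frac12(\psi(1)-\psi(\frac32))=2\log2-1$. Hence
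\[
4\pi A_p=\frac{(1+\varepsilon)(1-7\varepsilon)}\varepsilon\cdot\frac{M_p}{M_1}=\frac1\varepsilon-7+2\log2+O(\varepsilon).
\]
The integral in~\eqref{eq:B} equals $\frac12-\frac\pi4$ at $p=1$, so
\begin{align*}
4\pi B_p&=-\frac1\varepsilon\cdot\frac{1+\varepsilon}{1+\varepsilon/2}\cdot\frac{\sqrt\pi\,\Gamma(1-\frac\varepsilon2)}{\Gamma(\frac12-\frac\varepsilon2)}+1-\frac\pi2+O(\varepsilon)\\
&=-\frac1\varepsilon+\frac12+\log2-\frac\pi2+O(\varepsilon).
\end{align*}
Adding the two expansions gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Lemma~\ref{le:admissible} shows that $K_a\in\cK$. Since $c_1=1/(2\sqrt\pi)$, Lemma~\ref{le:split} with $p=1$ reads
\[
m_1(\mu_a)-\frac4\pi=\frac{a^2}{4\pi}\log\frac1a+(\widetilde A_1+\widetilde B_1)\,a^2+o(a^2).
\]
This is positive for small $a$, and Lemma~\ref{le:constant} turns it into the stated formula.
\end{proof}

\section{Numerical remarks}\label{se:num}

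The remarks below are not used in the proofs.

\subsection{Size of the excess in Question~\ref{qu:P}}
The explicit correction term in Theorem~\ref{th:one} is positive only for $a<8\ee^{-(13+\pi)/2}\approx2.5\cdot10^{-3}$. Its maximum, reached near $a=1.5\cdot10^{-3}$, is about $9\cdot10^{-8}$. These figures ignore the $o(a^2)$ term and are not certified bounds. They suggest that the failure of the conjecture would be easy to miss in a numerical search.

\subsection{Consistency with the area theorem}
Expanding~\eqref{eq:F} at infinity gives $b_1=1-(2-a^2)/(1+\delta)^2=-1+\frac54a^2+O(a^3)$ and $b_2=-a+O(a^2)$. Hence
\[
1+|b_1|^2+|b_2|^2=2-\frac32a^2+O(a^3).
\]
This agrees with Theorem~\ref{th:gauss}, which gives $m_2(\mu_a)=2+\cG'(0)\,a^2+O(a^3)$ with $\cG'(0)=-\frac32$, and with the value of~\eqref{eq:A} at $p=2$.

\begin{thebibliography}{9}

\bibitem{Ass}
T.~Assiotis.
\newblock On non-monotonicity of logarithmic energy for random matrices.
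\newblock arXiv:2607.24170, 2026.

\bibitem{BLP}
A.~Baernstein~II, R.~S. Laugesen, and I.~E. Pritsker.
\newblock Moment inequalities for equilibrium measures in the plane.
\newblock {\em Pure Appl. Math. Q.}, 7(1):51--86, 2011.

\bibitem{CDY}
D.~Chafa\"{\i}, B.~Dadoun, and P.~Youssef.
\newblock Monotonicity of the logarithmic energy for random matrices.
\newblock {\em Random Matrices Theory Appl.}, 2024. arXiv:2212.06090.

\bibitem{CL}
C.~Clark and R.~S. Laugesen.
\newblock Balls minimize moments of logarithmic and Newtonian equilibrium measures.
\newblock arXiv:2403.12867, 2024.

\bibitem{Lau}
R.~Laugesen.
\newblock Extremal problems involving logarithmic and Green capacity.
\newblock {\em Duke Math. J.}, 70(2):445--480, 1993.

\bibitem{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors.
\newblock {\em NIST Handbook of Mathematical Functions}.
\newblock Cambridge University Press, 2010.

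\bibitem{Pom}
Ch.~Pommerenke.
\newblock {\em Univalent Functions}.
\newblock Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{Ran}
T.~Ransford.
\newblock {\em Potential Theory in the Complex Plane}.
\newblock Cambridge University Press, 1995.

\end{thebibliography}
\end{document}
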